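\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\title[Sharp overlap bounds and quantum ergodicity]{Sharp overlap bounds for Bloch varieties and quantum ergodicity of periodic graph operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rank}{rank}
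\DeclareMathOperator{\Ran}{Ran}

\begin{document}

\begin{abstract}
For every periodic graph operator, we find the exact order of the number of overlaps of the spectral band functions, and of the quantum variance, on a torus of side $N$. Each is zero or an integer power of $N$. This yields a necessary and sufficient condition for quantum ergodicity. We also bound approximate overlaps and determine when quantum ergodicity survives all perturbations of trace norm $o(N^{d-1})$, a threshold that is optimal. For discrete periodic Schr\"odinger operators on $\Z^d$, the variance has order $N^{-1}$ if some period is at most two, and order $N^{-d}$ for almost every potential otherwise. We also answer two questions of Kumar and Sabri.
\end{abstract}

\maketitle

\section{Introduction and main results}

Many spectral properties of a periodic operator can be read from its Bloch variety; see the survey \cite{ksurvey}. One of them is the equidistribution of eigenfunctions on large tori. McKenzie and Sabri \cite{ms} proved quantum ergodicity for periodic graphs, assuming that the spectral band functions rarely overlap with their translates. Liu \cite{liu} characterized the translations for which the overlap has measure zero, and applied this to discrete periodic Schr\"odinger operators on $\Z^d$ through the irreducibility of their Bloch varieties \cite{liu1,flm}. More recently, irreducibility was established for generic operators on general periodic graphs \cite{fl,li}, and Kumar and Sabri \cite{ks} gave a detailed analysis of dimension one.

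The aim of this paper is to replace these qualitative or sufficient criteria by sharp ones, in every dimension and with no assumption on the Bloch variety.

We use the setting of \cite{liu}. Let $\cA(z)$ be a $Q\times Q$ matrix of Laurent polynomials in $z\in(\C^\star)^d$. For $k\in\T^d=\R^d/\Z^d$ put $z_j=e^{2\pi i k_j}$ and $A(k)=\cA(z)$. Unless stated otherwise, $A(k)$ is Hermitian for all $k$. Denote its spectrum by $\sigma(k)$, and let
\[
\cP(z,\lambda)=\det(\lambda I-\cA(z)),\qquad
S_1(\alpha)=\{k\in\T^d:\sigma(k+\alpha)\cap\sigma(k)\neq\emptyset\}.
\]
A \emph{factor} is a divisor of $\cP$ in $\C[z^{\pm1}][\lambda]$ that is monic and of positive degree in $\lambda$. The set of roots of a factor $F$ at $k$ is denoted by $\sigma_F(k)$. To $\alpha\in\T^d$ we associate $\zeta=(e^{2\pi i\alpha_1},\dots,e^{2\pi i\alpha_d})$, and $\odot$ is the coordinatewise product. The constants $C,c>0$, and those implicit in $\asymp$, depend only on $A$ unless indicated.

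\begin{definition}
We call $\alpha\in\T^d$ a \emph{period} of a factor $F$ if $F(z,\lambda)$ and $F(\zeta\odot z,\lambda)$ have a common divisor of positive degree in $\lambda$. The set of periods is $\Per(F)$.
\end{definition}

The first part of \cite[Theorem 1.1]{liu} says that $\Leb(S_1(\alpha))=0$ if and only if $\alpha\notin\Per(\cP)$. We begin with a quantitative version that is uniform in $\alpha$. Let $G_N=\{k\in\T^d:Nk=0\}$.

\begin{theorem}\label{tnear}
Let $F$ be a factor, for instance $F=\cP$. Then $\Per(F)$ is a finite union of cosets of closed subgroups of $\T^d$. For all $\alpha\notin\Per(F)$, $\varepsilon\geq0$ and $N\geq1$, the set
\[
S_F(\alpha,\varepsilon)=\{k\in\T^d:\dist(\sigma_F(k+\alpha),\sigma_F(k))\leq\varepsilon\dist(\alpha,\Per(F))\}
\]
satisfies
\[
\Leb(S_F(\alpha,\varepsilon))\leq C\varepsilon^c,\qquad
\#(S_F(\alpha,\varepsilon)\cap G_N)\leq CN^d(\varepsilon^c+N^{-1}).
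\]
\end{theorem}

The scale $\dist(\alpha,\Per(F))$ is the right one: the roots of $F$ are Lipschitz in $k$, so $S_F(\alpha,\varepsilon)=\T^d$ once $\varepsilon$ exceeds a constant.

We turn to exact overlaps. For $N\geq2$ let
\[
M(N)=\max_{\alpha\in G_N\setminus\{0\}}\#(S_1(\alpha)\cap G_N).
\]
The assumption of McKenzie and Sabri, called ``no repeating graphs'' in \cite{ks}, is
\begin{equation}\label{nrg}
M(N)=o(N^d).
\end{equation}
A \emph{subtorus} is a closed connected subgroup, possibly $\{0\}$. Let $\delta(N)$ be the largest dimension of a subtorus $T\subset\T^d$ for which there are $k\neq k'$ in $G_N$ with
\begin{equation}\label{ddelta}
\sigma(k+t)\cap\sigma(k'+t)\neq\emptyset\quad\text{for all }t\in T.
\end{equation}
In other words, two parallel slices of the Bloch variety share a component. If there is no such $T$, we set $\delta(N)=-\infty$ and $N^{-\infty}=0$.

\begin{theorem}\label{tcount}
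There is an integer $N_*\geq 1$ such that, for all large $N$, the exponent $\delta(N)$ depends only on $\gcd(N,N_*)$ and
\[
M(N)\asymp N^{\delta(N)}.
\]
Moreover, $\delta(N)=d$ if and only if $\cP$ has a nonzero period in $G_N$. The same holds if $A(k)$ is unitary instead of Hermitian.
\end{theorem}

\begin{corollary}\label{cnrg}
In both the Hermitian and the unitary case, the following are equivalent:
\begin{enumerate}
\item $M(N)=o(N^d)$;
\item $M(N)=O(N^{d-1})$;
\item $\cP$ has no nonzero rational period;
\item $\Leb(S_1(\alpha))=0$ for every rational $\alpha\neq0$.
\end{enumerate}
\end{corollary}

The implication (3)$\Rightarrow$(1) is \cite[Corollary 1.3]{liu}; our proof is independent of the argument there. The bound (2) was obtained in \cite{ms} for graphs with $Q=1$.

We now discuss quantum ergodicity. Let $\chi_k(n)=N^{-d/2}e^{2\pi ik\cdot n}$, and define $H_N$ on $\ell^2((\Z/N\Z)^d)\otimes\C^Q$ by
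\[
H_N(\chi_k\otimes\xi)=\chi_k\otimes A(k)\xi,\qquad k\in G_N,\ \xi\in\C^Q.
\]
If $A$ is the Floquet matrix of a periodic graph operator, then $H_N$ is that operator on $N^d$ cells with periodic boundary conditions. A function $a(n,v)$ on $(\Z/N\Z)^d\times\{1,\dots,Q\}$ acts by multiplication, as does its average $\langle a\rangle(v)=N^{-d}\sum_na(n,v)$. For $\eta\geq0$ set
\[
\Var_N(\eta)=\sup\frac1{QN^d}\sum_u|\langle\psi_u,(a-\langle a\rangle)\psi_u\rangle|^2.
\]
The supremum runs over all $a$ with $|a|\leq1$, all Hermitian $W$ of trace norm $\|W\|_1\leq\eta N^{d-1}$, and all orthonormal eigenbases $(\psi_u)$ of $H_N+W$. Write $\Var_N=\Var_N(0)$. We say that $A$ is \emph{quantum ergodic} if $\Var_N\to0$. This is the property derived from \eqref{nrg} in \cite{ms}.

Let $e_1,\dots,e_Q$ be the standard basis of $\C^Q$, let $\Pi_\lambda(k)$ be the orthogonal projection onto $\ker(A(k)-\lambda)$, and put
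\[
p_v(k,\lambda)=\|\Pi_\lambda(k)e_v\|^2,\qquad
g(k,k')=\sum_{v=1}^Q\sum_\lambda p_v(k,\lambda)p_v(k',\lambda).
\]
Define $\kappa(N)$ in the same way as $\delta(N)$, with \eqref{ddelta} replaced by
\[
g(k+t,k'+t)>0\quad\text{for almost all }t\in T.
\]
Finally, let $\cP_v\in\C(z)[\lambda]$ be the monic polynomial of least degree with $\cP_v(z,\cA(z))e_v=0$. It divides $\cP$, so it is a factor by Gauss's lemma.

\begin{theorem}\label{tqe}
There is an integer $N_*\geq1$ such that, for all large $N$, the exponent $\kappa(N)$ depends only on $\gcd(N,N_*)$ and
\[
\Var_N\asymp N^{\kappa(N)-d}.
\]
Moreover, $\kappa(N)=d$ if and only if some $\cP_v$ has a nonzero period in $G_N$. Hence $A$ is quantum ergodic if and only if none of $\cP_1,\dots,\cP_Q$ has a nonzero rational period, and in that case $\Var_N=O(N^{-1})$.
\end{theorem}

This condition is strictly weaker than \eqref{nrg}, even for adjacency operators of connected graphs (Example \ref{ex1}). Irrational periods play no role in it. They decide whether quantum ergodicity is stable.

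\begin{theorem}\label{tstable}
\leavevmode
\begin{enumerate}
\item If no $\cP_v$ has a nonzero period, then $\Var_N(\eta)\leq C(\eta^c+N^{-1})$ for all $\eta\geq0$ and all $N$.
\item If some $\cP_v$ has a nonzero period, then $\Var_N(\eta_N)\not\to0$ for some sequence $\eta_N\to0$.
\item For every $A$ and every $\eta>0$, $\liminf_{N\to\infty}\Var_N(\eta)>0$.
\end{enumerate}
\end{theorem}

In case (1), one may therefore delete $o(N^{d-1})$ edges, or add $o(N^{d-1})$ bounded impurities, without losing quantum ergodicity. A change of boundary condition has trace norm of order $N^{d-1}$ and is not covered; see \cite{cx} for Dirichlet conditions.

For unitary $A(k)$, the operator $H_N$ is a quantum walk. Kumar and Sabri \cite{ks} raised two questions about such walks in dimension $d>1$.

{\bf Question 1:} Is \eqref{nrg} equivalent to $\Leb(S_1(\alpha))=0$ for all rational $\alpha\neq0$?

{\bf Question 2:} Does \eqref{nrg} imply that the walk equidistributes against all bounded observables, that is, in total variation?

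Corollary \ref{cnrg} gives a positive answer to Question 1, and the next theorem does so for Question 2. For an operator $B$, let $B^\infty=\sum_\lambda E_\lambda BE_\lambda$, where $E_\lambda$ are the spectral projections of $H_N$. This is the infinite time average of $H_N^{-t}BH_N^t$ in the unitary case, and of $e^{itH_N}Be^{-itH_N}$ in the Hermitian case.

\begin{theorem}\label{twalk}
Let $A$ be Hermitian or unitary, and assume \eqref{nrg}. Let $\psi$ be a finitely supported function on $\Z^d\times\{1,\dots,Q\}$, viewed on the torus for large $N$. Then
\[
\sup_{|a|\leq1}|\langle\psi,(a-\langle a\rangle)^\infty\psi\rangle|\leq C_\psi N^{-1/2}.
\]
\end{theorem}

Our last two results compute the exponents. Let $\mathcal G$ be a connected, locally finite simple graph with a free $\Z^d$-action and finite quotient. A \emph{cycle} of the quotient multigraph is a closed walk with no repeated vertex or edge; loops and pairs of parallel edges are included. An oriented cycle lifts to a path from a vertex $x$ to $x+\gamma$. Let $\cC\subset\Z^d$ be the finite set of these displacements $\gamma$. It generates $\Z^d$, because $\mathcal G$ is connected. Hence
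\[
r(\mathcal G)=\min\{\rank(\cC\setminus\Lambda):\Lambda\text{ a proper subgroup of }\Z^d\}
\]
lies between $1$ and $d$. Here the rank of a set is the dimension of its span. With their primitive cells, the square lattice has $r=1$, and the triangular and hexagonal lattices have $r=2$.

\begin{theorem}\label{tgraph}
Consider a weighted adjacency operator plus a potential on $\mathcal G$, both real and periodic. Assume that the weights and the values of the potential, one for each orbit, are algebraically independent over $\Q$. (This holds for almost every choice.) Then
\[
M(N)\leq CN^{d-r(\mathcal G)},\qquad \Var_N\leq CN^{-r(\mathcal G)}.
\]
Both bounds are attained, up to constants, along the multiples of a fixed integer.
\end{theorem}

Now let $\Delta$ be the adjacency operator of $\Z^d$, and let $V:\Z^d\to\R$ be periodic under $\Gamma=q_1\Z\oplus\dots\oplus q_d\Z$. Let $Q=q_1\cdots q_d$. We take $A(k)$ to be $\Delta+V$ acting on the functions with
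\begin{equation}\label{floquet}
u(n+q_j\mathbf e_j)=z_ju(n),\qquad j=1,\dots,d,
\end{equation}
where $\mathbf e_1,\dots,\mathbf e_d$ is the standard basis of $\Z^d$. For this model the bound in \cite{liu} is \eqref{nrg}.

\begin{theorem}\label{tlattice}
For $\Delta+V$ and $N\geq3$, the following hold.
\begin{enumerate}
\item For every $V$ we have $\Per(\cP)=\{0\}$, so Theorem \ref{tstable}(1) applies. Moreover,
\[
\gcd(2,N)^d\leq M(N)\leq CN^{d-1},\qquad cN^{-d}\leq\Var_N\leq CN^{-1}.
\]
\item If some $q_j\leq2$, or if $V(n)=V_1(n_1)+V_2(n_2,\dots,n_d)$, then
\[
M(N)\asymp N^{d-1},\qquad\Var_N\asymp N^{-1}.
\]
\item If all $q_j\geq3$ and the $Q$ values of $V$ on a cell are algebraically independent over $\Q$, then
\[
M(N)=\gcd(2,N)^d,\qquad\Var_N\asymp N^{-d}.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
The identity $\Per(\cP)=\{0\}$ in (1) is due to Liu \cite{liu}. We include a short proof that avoids irreducibility. We do not claim that the exponent $c$ in Theorems \ref{tnear} and \ref{tstable}, or the rate in Theorem \ref{twalk}, is optimal.
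\end{remark}

The exact orders come from Laurent's theorem on torsion points \cite{laurent}. Sarnak and Adams \cite{sa} counted torsion points in a similar way to study Betti numbers of abelian covers. Relations among roots of unity were applied to discrete tori in \cite{xzz} and to free-fermion lattices in \cite{bjpsv}. The upper bound for the variance by a Hilbert--Schmidt norm follows \cite{ms}. The relevance of products of eigenprojections to the necessity of \eqref{nrg} was observed for quantum walks in \cite{ks}.

\section{Proof of Theorem \ref{tnear}}

For a factor $F$, the resultant in $\lambda$ of $F(\zeta\odot z,\lambda)$ and $F(z,\lambda)$ is a trigonometric polynomial in $k$. It vanishes identically if and only if $\alpha\in\Per(F)$. This gives the dichotomy of \cite{liu}, which does not require $A(k)$ to be Hermitian:
\begin{equation}\label{dich}
\{k:\sigma_F(k+\alpha)\cap\sigma_F(k)\neq\emptyset\}\text{ is }
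\begin{cases}\T^d&\text{if }\alpha\in\Per(F),\\ \text{a null set}&\text{otherwise.}\end{cases}
\end{equation}
To make it quantitative, we need a standard sublevel estimate. Let $\|R\|$ denote the largest modulus of a coefficient of a trigonometric polynomial $R$.

\begin{lemma}\label{lsub}
Let $R\neq0$ be a trigonometric polynomial on $\T^d$ of degree at most $D\geq1$ in each variable, and let $\varepsilon\geq0$. The set $\{|R|\leq\varepsilon\|R\|\}$ has measure at most $C\varepsilon^{1/(2Dd)}$, and contains at most $CN^d(\varepsilon^{1/(2Dd)}+N^{-1})$ points of $G_N$. Here $C=C(D,d)$.
\end{lemma}

\begin{proof}
Let $d=1$. We may assume that $t=3\varepsilon^{1/(2D)}\leq1$. Write $R=bz^{-D}\prod_{i=1}^m(z-w_i)$ with $m\leq2D$, so that $\|R\|\leq|b|\prod_i(1+|w_i|)$. If $|z|=1$ and $|z-w_i|>t$, then
\[
\frac{|z-w_i|}{1+|w_i|}\geq\frac{|z-w_i|}{2+|z-w_i|}>\frac t3.
\]
Hence $|R|>\varepsilon\|R\|$ outside at most $2D$ arcs of length $O(t)$. Each arc contains $O(tN+1)$ points of $G_N$.

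For $d>1$, write $R=\sum_jR_j(k')z_d^j$ with $k=(k',k_d)$, and choose $j$ with $\|R_j\|=\|R\|$. If $|R(k)|\leq\varepsilon\|R\|$, then either $|R_j(k')|\leq\varepsilon^{(d-1)/d}\|R_j\|$, or $R(k',\cdot)\neq0$ and $|R(k)|\leq\varepsilon^{1/d}\|R(k',\cdot)\|$. Use induction in the first case and the one-variable estimate in the second.
\end{proof}

Fix $L>0$ with $\|A(k')-A(k)\|\leq L|k'-k|$. The ordered roots $\mu_1(k)\leq\dots\leq\mu_n(k)$ of any factor are $L$-Lipschitz. Indeed, $\mu_s(k')$ lies within $L|k'-k|$ of $\sigma(k)$. For $k'$ near $k$, the closest point of $\sigma(k)$ is $\mu_s(k)$, by continuity. This local bound at every point gives the global bound along segments.

\begin{proof}[\bf Proof of Theorem \ref{tnear}]
Let $F_1,F_2$ be irreducible factors dividing $F$, with ordered roots $\mu_1,\dots,\mu_n$ and $\nu_1,\dots,\nu_{n'}$. They are irreducible over $\C(z)$ by Gauss's lemma. The set
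\[
Z=\{\alpha:F_1(\zeta\odot z,\lambda)\equiv F_2(z,\lambda)\}
\]
is empty or a coset of the closed subgroup $K=\{\alpha:F_1(\zeta\odot z,\lambda)\equiv F_1(z,\lambda)\}$. Since $\Per(F)$ is the union of these sets over all pairs $(F_1,F_2)$, the first assertion follows.

The resultant
\[
R_\alpha(k)=\prod_{s,w}(\mu_s(k+\alpha)-\nu_w(k))
\]
is a trigonometric polynomial in $(k,\alpha)$, and $\|R_\alpha\|=0$ exactly when $\alpha\in Z$. Let $\alpha\notin\Per(F)$, and suppose that for some $s,w$,
\begin{equation}\label{close}
|\mu_s(k+\alpha)-\nu_w(k)|\leq\varepsilon\dist(\alpha,\Per(F)).
\end{equation}
We claim that
\begin{equation}\label{claim}
|R_\alpha(k)|\leq C\varepsilon\|R_\alpha\|.
\end{equation}
The theorem then follows from Lemma \ref{lsub}, applied to each pair $(F_1,F_2)$.

If $Z$ is empty, or if $\alpha$ stays outside a fixed neighborhood of $Z$, then $\|R_\alpha\|\geq c$ by compactness. In this case \eqref{claim} is clear.

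For $\alpha$ near $Z$, write $\alpha=\alpha_0+\beta$ with $\alpha_0\in Z$, $\beta\in\R^d$ and $|\beta|=\dist(\alpha,Z)$. By minimality, $\beta$ is orthogonal to the Lie algebra $\mathfrak k\subset\R^d$ of $K$. We have $\nu_w(k)=\mu_w(k+\alpha_0)$, so each of the $n$ terms with $s=w$ in the product $R_\alpha(k)$ has modulus at most $L|\beta|$. The term in \eqref{close} has modulus at most $\varepsilon|\beta|$. Whether or not it is one of those $n$ terms, we get $|R_\alpha(k)|\leq C\varepsilon|\beta|^n$. Also, $R_\alpha$ is a translate of
\[
\widetilde R_\beta(k)=\prod_{s,w}(\mu_s(k+\beta)-\mu_w(k)).
\]
It remains to show that $\|\widetilde R_\beta\|\geq c|\beta|^n$ for small $\beta\perp\mathfrak k$.

If this fails, there are $\beta_i\to0$ such that $|\beta_i|^{-n}\|\widetilde R_{\beta_i}\|\to0$ and $\beta_i/|\beta_i|$ tends to a unit vector $\omega\perp\mathfrak k$. The discriminant of $F_1$ is not identically zero, so the $\mu_s$ are distinct and real analytic on some ball. On that ball,
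\[
0=\lim_i|\beta_i|^{-n}\widetilde R_{\beta_i}=\prod_{s\neq w}(\mu_s-\mu_w)\prod_s\partial_\omega\mu_s.
\]
By analyticity, some $\partial_\omega\mu_s$ vanishes on the whole ball. For small $t$, the polynomial $\widetilde R_{t\omega}$ then vanishes on an open set, and hence $t\omega\in K$. Thus $\omega\in\mathfrak k$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{tcount}, Corollary \ref{cnrg} and Theorems \ref{tqe} and \ref{twalk}}

In this section $A(k)$ may be Hermitian or unitary, except where $\Var_N$ appears. We start with some preliminaries.

Let $B(x)$ be a normal matrix whose entries are trigonometric polynomials on a torus. Call $x$ \emph{regular} for $B$ if the number of distinct eigenvalues of $B(x)$ is maximal. This number is the dimension of the span of $I,B(x),B(x)^2,\dots$, so the regular points form an open set of full measure. Near a regular point no eigenvalue splits. Hence the distinct eigenvalues and their spectral projections are continuous there.

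A \emph{rational flat} in $\T^m$ is a set $X=x+T$, where $x$ is rational and $T$ is a subtorus. We view $\T^m$ inside $(\C^\star)^m$. The Zariski closure $X_\C$ of $X$ is then a translate of an algebraic subtorus by a torsion point, and every such translate arises in this way. The variety $X_\C$ is irreducible, $X_\C\cap\T^m=X$, and a proper subvariety of $X_\C$ meets $X$ in a null set. We use the following form of Laurent's theorem.

\begin{theorem}[\cite{laurent}]\label{tlaurent}
The Zariski closure of any set of torsion points of $(\C^\star)^m$ is a finite union of translates of algebraic subtori by torsion points.
\end{theorem}

We apply it to two functions on $\T^{2d}$. Both are set to zero on the diagonal $k=k'$. Off the diagonal, $h_0(k,k')$ is the indicator of the condition $\sigma(k)\cap\sigma(k')\neq\emptyset$, and $h_1=g$. Note that $0\leq h_1\leq Qh_0$.

\begin{lemma}\label{lflat}
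Let $h\in\{h_0,h_1\}$. On any rational flat in $\T^{2d}$, the set $\{h>0\}$ has zero or full measure. Moreover, there are finitely many rational flats $X_i=x_i+T_i$ such that:
\begin{enumerate}
\item $h>0$ almost everywhere on $X_i$, and $h\geq c$ on a nonempty relatively open set $U_i\subset X_i$;
\item every rational flat on which $h>0$ almost everywhere lies in some $X_i$. In particular, so does every rational point with $h>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that $\{h>0\}=Y\cap\T^{2d}$ for a Zariski constructible set $Y\subset(\C^\star)^{2d}$. For $h_0$, take the pairs $z\neq z'$ at which the resultant of $\cP(z,\cdot)$ and $\cP(z',\cdot)$ vanishes. For $h_1$, note that by normality $p_v(k,\lambda)>0$ if and only if $e_v\notin\Ran(A(k)-\lambda)$. So we take the pairs $z\neq z'$ for which there are $v$ and $\lambda\in\C$ with
\[
e_v\notin\Ran(\cA(z)-\lambda)\quad\text{and}\quad e_v\notin\Ran(\cA(z')-\lambda).
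\]
These are rank conditions, so $Y$ is a projection of a constructible set. It is constructible by Chevalley's theorem.

For a rational flat $X$, the constructible set $Y\cap X_\C$ either lies in a proper subvariety of $X_\C$ or contains a nonempty Zariski open subset of it. This proves the first assertion.

By Theorem \ref{tlaurent}, the Zariski closure of the set of torsion points of $Y$ has irreducible components $(X_i)_\C$, where the $X_i$ are rational flats. The set $Y$ is Zariski dense in each component, so $h>0$ almost everywhere on $X_i$. Choose a point of $X_i$ at which $h>0$ and which is regular for the restriction of $A(k)\oplus A(k')$ to $X_i$. It lies off the diagonal. The spectral projections $\Pi_\lambda(k)\oplus\Pi_\lambda(k')$ are continuous near it in $X_i$, and therefore so is $h$. This proves (1).

If $h>0$ almost everywhere on a rational flat $X$, then $Y$ contains a nonempty Zariski open subset of $X_\C$. The torsion points of that subset are Zariski dense in $X_\C$. Hence $X_\C\subset\bigcup_i(X_i)_\C$, and (2) follows from irreducibility.
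\end{proof}

\begin{lemma}\label{lorder}
Let $(h,\varrho)$ be $(h_0,\delta)$ or $(h_1,\kappa)$. There is $N_*$ such that, for large $N$, $\varrho(N)$ depends only on $\gcd(N,N_*)$ and
\begin{equation}\label{order}
\max_{\alpha\in G_N\setminus\{0\}}\sum_{k\in G_N}h(k,k+\alpha)\asymp N^{\varrho(N)}.
\end{equation}
\end{lemma}

\begin{proof}
Let $m_i=\dim T_i$, $K_i=\{t\in\T^d:(t,t)\in T_i\}$ and $f_i=\dim K_i$. Let $n_i$ be the order of $x_i$ in $\T^{2d}/T_i$. Since $T_i$ is divisible, $X_i$ meets $G_N^2$ if and only if $n_i\mid N$. In that case $X_i\cap G_N^2$ is a translate of the $N$-torsion subgroup of $T_i$, and has $N^{m_i}$ points. Put
\[
f(N)=\max\{f_i:n_i\mid N\},\qquad\max\emptyset=-\infty,
\]
and let $N_*$ be a common multiple of the $n_i$. We prove \eqref{order} with $f(N)$ in place of $\varrho(N)$, and then show that the two agree.

Consider the map $(k,k')\mapsto k'-k$ on $X_i\cap G_N^2$. Each fiber has at most $\#(K_i\cap G_N)\leq CN^{f_i}$ points. With Lemma \ref{lflat}(2), this gives the upper bound. The map sends $T_i$ onto a subtorus of dimension $m_i-f_i$, so it takes at most $N^{m_i-f_i}$ values on $X_i\cap G_N^2$. If $n_i\mid N$ and $N$ is large, then $U_i$ contains at least $cN^{m_i}$ points of $G_N^2$. Hence the fiber over some $\alpha\in G_N$ contains at least $cN^{f_i}$ points of $U_i$. We have $\alpha\neq0$, since $h$ vanishes on the diagonal. This gives the lower bound.

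Let $T,k,k'$ be as in the definition of $\varrho(N)$. By Lemma \ref{lflat}(2), the flat $\{(k+t,k'+t):t\in T\}$ lies in some $X_i$. Then $n_i\mid N$ and $T\subset K_i$, so $\varrho(N)\leq f(N)$.

Conversely, let $n_i\mid N$ with $N$ large. Take $(k,k')\in U_i\cap G_N^2$, and let $T$ be the identity component of $K_i$. Then $h(k+t,k'+t)>0$ for $t\in T$ near $0$, and hence for almost all $t\in T$ by Lemma \ref{lflat}. For $h_0$ it holds for all $t$, because sharing an eigenvalue is a closed condition. Thus $\varrho(N)\geq f_i$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{tcount} and Corollary \ref{cnrg}]
Apply Lemma \ref{lorder} to $h_0$. By \eqref{dich}, $\delta(N)=d$ if and only if $\cP$ has a nonzero period in $G_N$. This proves the theorem, and also (3)$\Rightarrow$(2)$\Rightarrow$(1) in the corollary. A nonzero rational period gives $M(N)=N^d$ for infinitely many $N$, so (1)$\Rightarrow$(3). Finally, (3)$\Leftrightarrow$(4) by \eqref{dich}.
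\end{proof}

Next we relate $g$ to the polynomials $\cP_v$ and to the variance.

\begin{lemma}\label{lsupp}
We have $\{\lambda:p_v(k,\lambda)>0\}\subset\sigma_{\cP_v}(k)$ for all $k$, with equality for almost all $k$.
\end{lemma}

\begin{proof}
Applying $\Pi_\lambda(k)$ to $\cP_v(z,\cA(z))e_v=0$ gives the inclusion. Let $n=\deg_\lambda\cP_v$. The vectors $\cA(z)^je_v$, $0\leq j<n$, are independent over $\C(z)$, and hence independent at almost every $k$. They lie in the span of the vectors $\Pi_\lambda(k)e_v$, so at such $k$ at least $n$ of the latter are nonzero.
\end{proof}

Let $|a|\leq1$ and $b=a-\langle a\rangle$. Write $b=\sum_vb_v$, where $b_v$ is supported on the sites $(n,v)$, and expand
\[
b(n,v)=\sum_{\alpha\in G_N\setminus\{0\}}\hat b_v(\alpha)e^{2\pi i\alpha\cdot n},\qquad\sum_{\alpha\neq0}|\hat b_v(\alpha)|^2\leq1.
\]
For a function $\varphi$, let $b^\varphi=\sum_{\lambda,\lambda'}\varphi(\lambda'-\lambda)E_{\lambda'}bE_\lambda$. The indicator of $\{0\}$ gives $b^\infty$. From the definition of $H_N$,
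\begin{equation}\label{action}
b_v^\varphi(\chi_k\otimes\xi)=\sum_{\alpha\neq0}\hat b_v(\alpha)\,\chi_{k+\alpha}\otimes\sum_{\lambda,\lambda'}\varphi(\lambda'-\lambda)\Pi_{\lambda'}(k+\alpha)e_ve_v^*\Pi_\lambda(k)\xi.
\end{equation}
The blocks indexed by $(k,\alpha,\lambda,\lambda')$ are orthogonal in the Hilbert--Schmidt sense. Therefore
\begin{equation}\label{hs}
\|b_v^\varphi\|_{HS}^2=\sum_{\alpha\neq0}|\hat b_v(\alpha)|^2\sum_{k\in G_N}\sum_{\lambda,\lambda'}|\varphi(\lambda'-\lambda)|^2p_v(k+\alpha,\lambda')p_v(k,\lambda).
\end{equation}

\begin{lemma}\label{lvar}
Let $M_*(N)=\max_{\alpha\in G_N\setminus\{0\}}\sum_{k\in G_N}g(k,k+\alpha)$. Then
\[
\frac{M_*(N)}{2Q^2N^d}\leq\Var_N\leq\frac{QM_*(N)}{N^d}.
\]
\end{lemma}

\begin{proof}
For an eigenvector $\psi_u$ of $H_N$ we have $\langle\psi_u,b\psi_u\rangle=\langle\psi_u,b^\infty\psi_u\rangle$. By \eqref{hs}, $\|b_v^\infty\|_{HS}^2\leq M_*(N)$. So
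\[
\sum_u|\langle\psi_u,b\psi_u\rangle|^2\leq\|b^\infty\|_{HS}^2\leq Q^2M_*(N).
\]

For the lower bound, take $\alpha$ attaining $M_*(N)$ and $v$ contributing at least $M_*(N)/Q$ to the sum. Let $b$ equal $e^{2\pi i\alpha\cdot n}$ at the sites $(n,v)$ and zero elsewhere. By \eqref{hs}, $\|b^\infty\|_{HS}^2\geq M_*(N)/Q$. The operators $(\operatorname{Re}b)^\infty$ and $(\operatorname{Im}b)^\infty$ are Hermitian, so their squared norms add up to $\|b^\infty\|_{HS}^2$. Thus $\|a^\infty\|_{HS}^2\geq M_*(N)/(2Q)$ for $a=\operatorname{Re}b$ or $a=\operatorname{Im}b$. In both cases $|a|\leq1$ and $\langle a\rangle=0$. Since $a^\infty$ commutes with $H_N$, the two have a joint orthonormal eigenbasis. In that basis, $\sum_u|\langle\psi_u,a\psi_u\rangle|^2=\|a^\infty\|_{HS}^2$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{tqe}]
The first statement follows from Lemmas \ref{lorder} and \ref{lvar}. By Lemma \ref{lsupp} and \eqref{dich}, $g(k,k+\alpha)>0$ for almost all $k$ if $\alpha\in\bigcup_v\Per(\cP_v)$, and $g(k,k+\alpha)=0$ for almost all $k$ otherwise. This gives the criterion for $\kappa(N)=d$. If no $\cP_v$ has a nonzero rational period, then $\kappa(N)\leq d-1$ for all $N$. Otherwise $\kappa(N)=d$ for infinitely many $N$.
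\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{twalk}]
Let $X_i$ be the flats of Lemma \ref{lflat} for $h_0$. By continuity, $\sigma(k)\cap\sigma(k')\neq\emptyset$ at every point of $X_i$. Let $\pi(k,k')=k$. We claim that $\dim X_i=d$ whenever $\pi(X_i)=\T^d$.

Otherwise $\dim T_i>d$, so $T_i$ contains $S\times\{0\}$ for a nonzero subtorus $S$. Given any $k$, choose $k'$ with $(k,k')\in X_i$. Then
\[
\prod_{\lambda\in\sigma(k')}\det(\lambda I-A(k+t))=0\quad\text{for all }t\in S.
\]
By analyticity, one of these determinants vanishes on all of $S$. Hence $k\in S_1(t)$ for every $t\in S$. Since $k$ was arbitrary, $S\subset\Per(\cP)$. But $S$ contains nonzero rational points, which contradicts Corollary \ref{cnrg}. This proves the claim.

Let $B_N$ be the set of points of $G_N$ lying in one of the proper flats $\pi(X_i)\neq\T^d$. Then $\#B_N\leq CN^{d-1}$. For $\alpha\in G_N\setminus\{0\}$, let $n_\alpha$ be the number of points of $S_1(\alpha)$ in $G_N\setminus B_N$. For each such point $k$, the pair $(k,k+\alpha)$ lies in some $X_i$ of dimension $d$. So $\sum_\alpha n_\alpha\leq CN^d$. Also $n_\alpha\leq CN^{d-1}$ by Corollary \ref{cnrg}. Therefore
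\[
\sum_{\alpha\neq0}n_\alpha^2\leq CN^{2d-1}.
\]

Since $\psi$ has finite support, $\psi=\sum_{k\in G_N}\chi_k\otimes\xi_k$ with $\|\xi_k\|\leq C_\psi N^{-d/2}$. Split $\psi=\psi'+\psi''$, where $\psi'$ collects the terms with $k\in B_N$. As $\|b^\infty\|\leq\|b\|\leq2$, we have
\[
|\langle\psi,b^\infty\psi'\rangle|\leq2\|\psi\|\|\psi'\|\leq C_\psi N^{-1/2}.
\]
By \eqref{action} and the Cauchy--Schwarz inequality,
\[
|\langle\psi,b^\infty\psi''\rangle|\leq C_\psi N^{-d}\sum_v\sum_{\alpha\neq0}|\hat b_v(\alpha)|n_\alpha\leq C_\psi N^{-1/2}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{tstable}}

\begin{proof}[\bf Proof of part (1)]
Since $\Var_N(\eta)$ is nondecreasing in $\eta$ and at most $4$, we may assume $0<\eta\leq1$. Let $\varepsilon=\eta^{1/3}$, $\tau=N\varepsilon^{-2}$ and $\varphi(x)=\tau^{-1}\int_0^\tau e^{itx}\,dt$. Then $|\varphi(x)|\leq\min\{1,2/(\tau|x|)\}$.

Let $\alpha\in G_N\setminus\{0\}$, so that $\dist(\alpha,\Per(\cP_v))\geq1/N$. Suppose $k\notin S_{\cP_v}(\alpha,\varepsilon)$. By Lemma \ref{lsupp}, the nonzero terms of \eqref{hs} at this $k$ have $|\lambda'-\lambda|>\varepsilon/N$, and hence $|\varphi(\lambda'-\lambda)|\leq2\varepsilon$. Theorem \ref{tnear} bounds the number of the remaining $k$. Since $\sum_\lambda p_v(k,\lambda)=1$, we obtain
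\begin{equation}\label{avg}
\|b^\varphi\|_{HS}^2\leq CN^d(\varepsilon^2+\varepsilon^c+N^{-1}).
\end{equation}

Put $b(t)=e^{itH_N}be^{-itH_N}$. Then $b^\varphi=\tau^{-1}\int_0^\tau b(t)\,dt$ and $b'(t)=i[H_N,b(t)]$. Integration by parts gives
\[
b^\varphi-b=[H_N,Y],\qquad Y=\frac i\tau\int_0^\tau(\tau-t)b(t)\,dt,\qquad\|Y\|\leq\tau.
\]
Let $(\psi_u)$ be an orthonormal eigenbasis of $H_N+W$, where $\|W\|_1\leq\eta N^{d-1}$. Since $\langle\psi_u,[H_N+W,Y]\psi_u\rangle=0$, the number $x_u=\langle\psi_u,b\psi_u\rangle$ equals $y_u+w_u$, where
\[
y_u=\langle\psi_u,b^\varphi\psi_u\rangle,\qquad w_u=\langle\psi_u,[W,Y]\psi_u\rangle.
\]
From $|x_u|\leq2$ we get $|x_u|^2\leq|x_u||y_u|+2|w_u|$, and so $|x_u|^2\leq|y_u|^2+4|w_u|$. Summing over $u$,
\[
\sum_u|x_u|^2\leq\|b^\varphi\|_{HS}^2+4\|[W,Y]\|_1\leq\|b^\varphi\|_{HS}^2+8\varepsilon N^d.
\]
Together with \eqref{avg}, this proves (1).
\end{proof}

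\begin{proof}[\bf Proof of parts (2) and (3)]
Fix $v$ and $\alpha\in\Per(\cP_v)$, where $\alpha=0$ is allowed. We show that for large $N$, every $\beta\in G_N\setminus\{0\}$ close enough to $\alpha$, and every $0<\theta\leq\pi/4$,
\begin{equation}\label{lower}
\Var_N(2L\theta N|\beta-\alpha|)\geq c_\alpha\theta^2.
\end{equation}

By Lemma \ref{lsupp} and \eqref{dich}, for almost every $k$ there is $\lambda$ with $p_v(k,\lambda)p_v(k+\alpha,\lambda)>0$. Choose such a point that is regular for $A(k)$, for $A(k+\alpha)$ and for their direct sum. The common eigenvalue persists near this point. So there are a ball $U$ and $c_0>0$ with the following property. For $k\in U$ and $\beta$ near $\alpha$, there are $\lambda,\lambda'$ with
\[
|\lambda-\lambda'|\leq L|\beta-\alpha|,\qquad p_v(k,\lambda)\geq c_0,\qquad p_v(k+\beta,\lambda')\geq c_0.
\]
Each pair $\{k,k+\beta\}$ with $k\in U\cap G_N$ meets at most two others. We can therefore select at least $c_\alpha N^d$ disjoint pairs. For each of them, set
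\[
\phi=\chi_k\otimes\frac{\Pi_\lambda(k)e_v}{\|\Pi_\lambda(k)e_v\|},\qquad
\phi'=\chi_{k+\beta}\otimes\frac{\Pi_{\lambda'}(k+\beta)e_v}{\|\Pi_{\lambda'}(k+\beta)e_v\|},
\]
and $\psi=(\cos\theta)\phi+(\sin\theta)\phi'$. Let $W$ be the sum of $(\lambda-\lambda')(\psi\psi^*-\phi\phi^*)$ over the selected pairs. Since $\|\psi\psi^*-\phi\phi^*\|_1=2\sin\theta$, we have $\|W\|_1\leq2L\theta|\beta-\alpha|N^d$.

On the span of $\phi$ and $\phi'$, the operator $H_N+W$ equals $\lambda'I+(\lambda-\lambda')\psi\psi^*$. So the vectors $\psi$ are orthonormal eigenvectors of $H_N+W$, and they extend to an eigenbasis. Let $a$ equal $e^{2\pi i\beta\cdot n}$ at the sites $(n,v)$ and zero elsewhere. Then $\langle a\rangle=0$ and
\[
\langle\phi,a\phi\rangle=\langle\phi',a\phi'\rangle=0,\qquad\langle\phi',a\phi\rangle\geq c_0,\qquad\langle\phi,a\phi'\rangle\geq0.
\]
Thus $\langle\psi,a\psi\rangle\geq c_0\sin\theta\cos\theta$, which proves \eqref{lower}.

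For (3), take $\alpha=0$, $\beta=\mathbf e_1/N$ and $\theta=\min\{\pi/4,\eta/(2L)\}$. For (2), take a period $\alpha\neq0$ and $\theta=\pi/4$. By Dirichlet's approximation theorem, along some sequence $N\to\infty$ there are $\beta\in G_N$ with $N|\beta-\alpha|\to0$. These $\beta$ are eventually nonzero, so \eqref{lower} applies.
\end{proof}

\section{Proof of Theorems \ref{tgraph} and \ref{tlattice}}

Recall that $M_*(N)\leq QM(N)$. For lower bounds on $M_*(N)$, note that each $p_v(k,\cdot)$ is a probability measure on at most $Q$ points. Hence
\begin{equation}\label{gone}
p_v(k,\cdot)=p_v(k',\cdot)\text{ for all }v\quad\Longrightarrow\quad g(k,k')\geq1.
\end{equation}

Call a Hermitian matrix $B$ \emph{connected} if the graph joining $v\neq v'$ when $B_{vv'}\neq0$ is connected.

\begin{lemma}\label{lminor}
Let $B,B'$ be connected Hermitian $Q\times Q$ matrices with entries in a field $\mathbb K\subset\C$. Let $V$ be a real diagonal matrix whose diagonal entries are algebraically independent over $\mathbb K$. Then $B+V$ and $B'+V$ share an eigenvalue if and only if $B$ and $B'$ have the same principal minors. In that case each $e_v$ has the same spectral measure for $B+V$ and $B'+V$.
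\end{lemma}

\begin{proof}
The coefficients of $f_B(u)=\det(B+\operatorname{diag}(u_1,\dots,u_Q))$ are the principal minors of $B$. It is known that $f_B$ is irreducible (see for example \cite{li}); we recall the argument. Since $f_B$ has degree one in each variable, a nontrivial factorization splits the variables into two nonempty sets. Choose $v,v'$ in different sets with $B_{vv'}\neq0$. The coefficient of $\prod_{w\neq v,v'}u_w$ in $f_B$ is
\[
(u_v+B_{vv})(u_{v'}+B_{v'v'})-|B_{vv'}|^2.
\]
This would have to be a polynomial in $u_v$ times a polynomial in $u_{v'}$, which it is not.

The substitution $u_v\mapsto u_v-\lambda$ is an automorphism of $\mathbb K[u,\lambda]$. By Gauss's lemma and algebraic independence, the characteristic polynomial of $B+V$ is therefore irreducible over $\mathbb K(V)$. The same holds for $B'+V$. If the two polynomials share a root, they are equal, and so $f_B=f_{B'}$. The converse is clear. Finally, by Cramer's rule the diagonal entries of $(B+V-\lambda)^{-1}$ are determined by $f_B$ and $V$.
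\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{tgraph}]
We have $A(k)=B(k)+V$ with
\[
B(k)_{vv'}=\sum_{e:v\to v'}c_ee^{2\pi ik\cdot\gamma(e)}.
\]
The sum runs over oriented edges of the quotient, $c_e$ is the weight of $e$, and $\gamma(e)\in\Z^d$ is the shift of cell along $e$. For rational $k$ the exponentials are algebraic, so a nonempty sum cannot vanish. Thus $B(k)$ is connected, and Lemma \ref{lminor} applies with $\mathbb K$ the field generated by the weights over $\overline\Q$.

The principal minor of $B(k)$ on a vertex set $I$ is a sum of products, one for each covering of $I$ by disjoint cycles and non-loop edges. An edge contributes $-c_e^2$. A cycle of length $\ell$ and displacement $\pm\gamma$ contributes
\begin{equation}\label{cycle}
2(-1)^{\ell-1}\cos(2\pi k\cdot\gamma)\prod_{e\text{ in the cycle}}c_e.
\end{equation}
In the minor on the vertices of a cycle, this monomial in the weights comes from that cycle alone. So for rational $k,k'$, the matrices $B(k)$ and $B(k')$ have the same principal minors if and only if $\cos(2\pi k\cdot\gamma)=\cos(2\pi k'\cdot\gamma)$ for all $\gamma\in\cC$.

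For rational $\alpha\neq0$, let $\Lambda_\alpha=\{\gamma\in\Z^d:\alpha\cdot\gamma\in\Z\}$, a proper subgroup. By Lemma \ref{lminor}, a rational $k$ lies in $S_1(\alpha)$ if and only if
\begin{equation}\label{linear}
(2k+\alpha)\cdot\gamma\in\Z\quad\text{for all }\gamma\in\cC\setminus\Lambda_\alpha.
\end{equation}
In that case $g(k,k+\alpha)\geq1$ by \eqref{gone}. Hence $\Var_N\asymp M(N)/N^d$ by Lemma \ref{lvar}.

The solutions of \eqref{linear} form a coset of a closed subgroup of dimension $d-\rank(\cC\setminus\Lambda_\alpha)\leq d-r(\mathcal G)$. Only finitely many such subgroups occur, since $\cC$ is finite. Therefore $M(N)\leq CN^{d-r(\mathcal G)}$.

Every proper subgroup of $\Z^d$ lies in $\Lambda_\alpha$ for some rational $\alpha\neq0$. So we can choose $\alpha$ with $\rank(\cC\setminus\Lambda_\alpha)=r(\mathcal G)$, and then a rational $k_0$ with $2k_0=-\alpha$. Whenever $Nk_0=0$, we have $\alpha\in G_N$, and \eqref{linear} has at least $N^{d-r(\mathcal G)}$ solutions in $G_N$.
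\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{tlattice}]
(1) For $x\in(\C^\star)^d$, write $x^q=(x_1^{q_1},\dots,x_d^{q_d})$ and $E(x)=\sum_j(x_j+x_j^{-1})$. Let $\rho$ range over the $Q$ solutions of $\rho^q=(1,\dots,1)$. The functions $n\mapsto\prod_j(\rho_jx_j)^{n_j}$ form a basis of the space \eqref{floquet} with $z=x^q$. In this basis $\Delta$ is diagonal with entries $E(\rho\odot x)$, and the matrix of $V$ does not depend on $x$. By Gershgorin's theorem, every eigenvalue of $\cA(x^q)$ is within $C$ of some $E(\rho\odot x)$.

Suppose that $\alpha\neq0$ is a period, and choose $\xi$ with $\xi^q=\zeta$. Then for every $x$ there are $\rho,\rho'$ with
\[
|E(\rho\odot x)-E(\rho'\odot\xi\odot x)|\leq2C.
\]
Since $\alpha\neq0$, we have $\rho\neq\rho'\odot\xi$ for all $\rho,\rho'$. So there is $y\in(\C^\star)^d$ with $\sum_j(\rho_j-\rho_j'\xi_j)y_j\neq0$ for all $\rho,\rho'$. Taking $x=ty$ with $t\to\infty$ gives a contradiction. Hence $\Per(\cP)=\{0\}$. The upper bounds now follow from Corollary \ref{cnrg} and Lemma \ref{lvar}.

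Since $A(-k)=\overline{A(k)}$, \eqref{gone} gives $g(k,-k)\geq1$. For $\alpha=2\mathbf e_1/N\neq0$, the equation $k+\alpha=-k$ has $\gcd(2,N)^d$ solutions in $G_N$. This proves the lower bounds.

(2) Let $\tilde k$ be obtained from $k$ by changing the sign of $k_j$. If $q_j\leq2$, the reflection $n_j\mapsto-n_j$ preserves each class modulo $\Gamma$. It therefore conjugates $A(k)$ to $A(\tilde k)$ by a diagonal unitary matrix.

If $V=V_1+V_2$, take $j=1$. Then $A(k)=A_1(k_1)\otimes I+I\otimes A_2(k_2,\dots,k_d)$, so $p_v(k,\cdot)$ is a convolution of spectral measures of $A_1$ and $A_2$. The first of these is even in $k_1$, since $A_1(-k_1)=\overline{A_1(k_1)}$.

In both cases $g(k,\tilde k)\geq1$ by \eqref{gone}. For $\alpha=2\mathbf e_j/N$, we have $k+\alpha=\tilde k$ at the $N^{d-1}$ points of $G_N$ with $k_j=-1/N$. Thus $M(N)$ and $M_*(N)$ are at least $N^{d-1}$, which matches the upper bounds in (1).

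(3) Write $A(k)=B(k)+V$. Since all $q_j\geq3$, the quotient graph on $\Z^d/\Gamma$ is simple. For rational $k$, the entries of $B(k)$ on its edges are roots of unity. Suppose that $k,k'$ are rational and $\sigma(k)\cap\sigma(k')\neq\emptyset$. By Lemma \ref{lminor} with $\mathbb K=\overline\Q$, the matrices $B(k)$ and $B(k')$ have the same principal minors.

On the vertex set of a chordless cycle, \eqref{cycle} is the only term of the minor that depends on $k$. So $\cos(2\pi k\cdot\gamma)=\cos(2\pi k'\cdot\gamma)$ whenever $\gamma$ is the displacement, measured in cells, of a chordless cycle.

The straight cycle in direction $j$ is chordless and has $\gamma=\mathbf e_j$. For $i\neq j$, consider the following cycle in the coordinates $(n_i,n_j)$:
\[
(0,0),\ (1,0),\ (1,1),\dots,(q_i-1,1),\dots,(q_i-1,q_j-1),\ (0,q_j-1),\ (0,0).
\]
It has $\gamma=\mathbf e_i+\mathbf e_j$. It meets each row and each column in a single arc that omits at least one vertex, so it is chordless. We conclude that
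\[
\cos2\pi k_j=\cos2\pi k_j',\qquad\sin2\pi k_i\,\sin2\pi k_j=\sin2\pi k_i'\,\sin2\pi k_j'
\]
for all $i,j$, including $i=j$. The two vectors of sines therefore agree up to a common sign, and $k'=\pm k$.

For $\alpha\in G_N\setminus\{0\}$, it follows that $S_1(\alpha)\cap G_N=\{k\in G_N:2k=-\alpha\}$. This set has at most $\gcd(2,N)^d$ points. Part (1) and Lemma \ref{lvar} complete the proof.
\end{proof}

\section{Two examples}

Both examples are adjacency operators of connected $\Z$-periodic graphs. We write $c_j=2\cos2\pi jk$.

\begin{example}\label{ex1}
On $\Z\times\{1,2,3,4\}$, join $(n,i)$ to $(n+1,j)$ when $(i,j)$ is $(1,1)$, $(2,2)$, $(3,4)$ or $(4,3)$. Also join $(n,i)$ to $(n,j)$ when $i\in\{1,2\}$ and $j\in\{3,4\}$. The vectors $(1,-1,0,0)$, $(0,0,1,-1)$, $(1,1,1,1)$ and $(1,1,-1,-1)$ are eigenvectors of $A(k)$, with eigenvalues $c_1$, $-c_1$, $c_1+2$ and $c_1-2$. So $1/2\in\Per(\cP)$, and \eqref{nrg} fails. However,
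\begin{align*}
\cP_1=\cP_2&=(\lambda-c_1)(\lambda-c_1-2)(\lambda-c_1+2),\\
\cP_3=\cP_4&=(\lambda+c_1)(\lambda-c_1-2)(\lambda-c_1+2).
\end{align*}
The three roots of each $\cP_v$ have different averages. A period of $\cP_v$ must therefore leave $c_1$ invariant, so it is zero. By Theorem \ref{tqe}, this graph is quantum ergodic.
\end{example}

\begin{example}
An arXiv version of \cite{ms} asks whether, on a connected periodic graph with purely absolutely continuous spectrum, each band function agrees with each of its own nonzero translates only on a null set. The answer is no. On $\Z\times\{1,2\}$, join $(n,1)$ to $(n,2)$, and join each $(n,i)$ to $(n+1,1)$, $(n+1,2)$ and $(n+2,i)$. The eigenvalues of $A(k)$ are $c_2-1$ and $c_2+2c_1+1$. Neither is constant, so the spectrum is purely absolutely continuous. On the open set where $|c_1|<1$, the lower band function equals $c_2-1$ at both $k$ and $k+1/2$.
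\end{example}

\end{document}
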